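\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}

\title{Universally $L^1$ good sequences close to the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how far the primes $p_k$ must be moved for the pointwise ergodic theorem to hold in $L^1$. For nondecreasing $g$, a universally $L^1$-good sequence with $|n_k-p_k|\le g(k)$ exists if and only if $g$ dominates some iterated logarithm. For slowly growing $g$ the same condition decides whether the integers $n$ with second largest prime factor at most $g(n)$ form a universally $L^1$-good sequence. The squares are much more rigid: every sequence with $|n_k-k^2|\le\exp((\log k)^{1-\epsilon})$ is universally $L^1$-bad.
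\end{abstract}

\section{Introduction}

By theorems of Bourgain \cite{Bo} and Wierdl \cite{W}, the averages
\begin{equation}\label{av}
A(f,x,K)=\frac1K\sum_{k=1}^K f(T^{n_k}x)
\end{equation}
converge almost everywhere for $f\in L^p$, $p>1$, when $n_k=k^2$ and when $n_k$ is the $k$th prime $p_k$. Both statements fail in $L^1$. This was proved by Buczolich and Mauldin \cite{BM} for the squares and by LaVictoire \cite{L2} for the primes. For convergence along the primes in an Orlicz class near $L^1$, see Trojan \cite{Tr}.

Sparseness alone does not cause the failure. Answering a question of Keane and refuting a conjecture of Rosenblatt and Wierdl, Buczolich \cite{Bu} found a sequence with $n_{k+1}-n_k\to\infty$ for which \eqref{av} converges for all integrable $f$. Later examples include $\lfloor k^c\rfloor$ for $1<c<7/6$ (\cite{UZ}, \cite{Mi}, \cite{KS}), random sequences of at most quadratic growth (\cite{L1}, \cite{BCK}), and Christ's sequences built from curves over finite fields \cite{Ch}. These results do not say where, between the classical bad sequences and the good ones, the behaviour changes.

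We locate the change exactly for the primes. It occurs when they are moved by an iterated logarithm of any fixed order. We also find a family of multiplicatively defined sets of density zero, starting with the primes, which becomes good at the same threshold. For instance, the integers $n$ whose second largest prime factor is at most $\log\log n$ form a good sequence. For the squares we show that far larger displacements do not help. In that case we prove no converse. We move every term, unlike Bellow \cite{Be}, where a perturbation adds a small proportion of new terms.

A dynamical system $(X,\Sigma,\mu,T)$ will be an invertible, aperiodic, ergodic measure preserving transformation of a probability space. A sequence $(n_k)$ of positive integers, not necessarily increasing, is \emph{universally $L^1$-good} if $A(f,x,K)\to\int f\,d\mu$ almost everywhere for every system and every $f\in L^1(\mu)$. It is \emph{universally $L^1$-bad} if every system carries a nonnegative $f\in L^1(\mu)$ for which $A^*(f,x)=\sup_K|A(f,x,K)|$ is infinite almost everywhere.

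Section \ref{main} states the theorems and reduces them to three lemmas. Section \ref{defs} defines the good sequences, and Section \ref{onZ} collects three tools. Sections \ref{part1} and \ref{part2} prove the weak $(1,1)$ inequality. Part 1 treats functions whose nonzero values lie between $H$ and $2^H$, with a bound independent of $H$. Here the averages are compared with a martingale on $\Z\times\prod_p\Z/p\Z$, by means of Braverman's theorem on bounded depth circuits. Part 2 shows that each length of averaging involves only boundedly many such ranges. This is where the iterated logarithm enters. Section \ref{bounded} deals with bounded functions and Section \ref{diverge} with divergence.

\section{Main Results}\label{main}

Let $\log_r$ and $\exp_r$ denote $r$-fold iterates. Throughout, $g:\N\to[1,\infty)$ is nondecreasing. The decisive condition is
\begin{equation}\label{L}
\text{there is an $r$ such that } g(n)\ge\log_r n\text{ for all large }n.
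\end{equation}

\begin{theorem}\label{T1}
If \eqref{L} holds, there is a universally $L^1$-good sequence with $|n_k-p_k|\le g(k)$ for all $k$. If \eqref{L} fails, every sequence with $|n_k-p_k|\le g(k)$ is universally $L^1$-bad.
\end{theorem}

Let $P_2(n)$ be the second largest prime factor of $n\ge2$, counted with multiplicity, with $P_2(n)=1$ for prime $n$. Put
$$\cA_g=\{n\ge2:P_2(n)\le g(n)\}.$$

\begin{theorem}\label{T2}
Suppose $g(n^2)\le g(n)+1$ for all $n$. The increasing enumeration of $\cA_g$ is universally $L^1$-good if \eqref{L} holds, and universally $L^1$-bad otherwise.
\end{theorem}

The density of this set in $[1,N]$ is of order $\log(2g(N))/\log N$, and $g=1$ gives the primes.

\begin{theorem}\label{T3}
Suppose that for every $t$ we have
$$|n_k-k^2|\le\exp\big(\log k/(\log\log k)^t\big)\quad\text{for all large }k.$$
Then $(n_k)$ is universally $L^1$-bad.
\end{theorem}

In the first two lemmas we assume \eqref{L}. The sequence $(n_k)$ is either the perturbation of the primes defined in Section \ref{defs} (Case I), or the sequence of Theorem \ref{T2} (Case II).

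\begin{lemma}\label{Lb}
For bounded measurable $f$, $A(f,x,K)\to\int f\,d\mu$ almost everywhere.
\end{lemma}

\begin{lemma}\label{Lw}
There is a constant $C$ such that $\mu\{x:A^*(f,x)>\lambda\}\le C\|f\|_1/\lambda$ for all $f\in L^1(\mu)$ and $\lambda>0$.
\end{lemma}

On $\Z$ we take $Tx=x+1$, and $\E$ denotes the mean of a periodic function.

\begin{lemma}\label{Ld}
Let $(n_k)$ be one of the sequences asserted to be bad in Theorems \ref{T1}--\ref{T3}. There is $c>0$ such that for each $\epsilon>0$ some periodic $f\ge0$ on $\Z$ has $\E f\le\epsilon$ and $A^*(f,x)>c$ outside a set of density at most $\epsilon$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{T1}--\ref{T3}]
Lemmas \ref{Lb} and \ref{Lw} give the positive assertions, since bounded functions are dense in $L^1$. For the negative ones, copy the function of Lemma \ref{Ld} with $\epsilon=4^{-j}$ onto a tall Rokhlin tower which almost fills $X$. We get $f_j\ge0$ with $\int f_j\,d\mu\le2\cdot4^{-j}$ and $A^*(f_j,x)>c$ off a set of measure at most $2\cdot4^{-j}$. By Borel--Cantelli the integrable function $\sum_j2^jf_j$ has $A^*=\infty$ almost everywhere.
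\end{proof}

Deleting a set of indices of density zero preserves Lemmas \ref{Lb} and \ref{Lw}. By the upper bound sieve for pairs, such a deletion turns either good sequence into an increasing one with gaps tending to infinity. So both also answer Keane's question.

Implied constants may depend on $g$. The letter $p$ always denotes a prime, and $\omega(n)$ is the number of distinct prime factors of $n$. We use Mertens' estimates and the bound $\prod_{p\le w}p\le4^w$ without comment. For a finitely supported $\nu$ on $\Z$ we write $\nu(T)f(x)=\sum_n\nu(n)f(T^nx)$.

\section{Definition of $(n_k)$ and some estimates}\label{defs}

Put $t_0=1$ and $t_{i+1}=2^{t_i}$. Define $i(m)$ by $t_{i(m)}<2^m\le t_{i(m)+1}$. By \eqref{L} we can fix $r\ge3$ with $g(\lfloor\sqrt{t_i}\rfloor)\ge4^{t_{i-r}}$ for all large $i$. Finitely many scales $m$ do not affect Lemmas \ref{Lb} and \ref{Lw}, so $m$ will always be large. Set
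$$y_m=1,\quad v_m=t_{i(m)-r}\ \text{ in Case I},\qquad y_m=v_m=\lfloor g(2^m)\rfloor\ \text{ in Case II}.$$
In both cases $y_m$ and $v_m$ are nondecreasing, $y_m$ is a function of $v_m$, and
\begin{equation}\label{v}
t_{i(m)-r}\le v_m\ll\log m .
\end{equation}
The number $\ell_m=\prod_{y_m<p\le v_m}p$ is at most $m$ and depends only on $i(m)$. Let $u_m$ be the uniform probability on $\{0,\dots,\ell_m-1\}$.

In Case I we let $n_k=p_k+e_{p_k}$. The $e_p$ are independent, $e_p$ has law $u_m$ for $p\in(2^{m-1},2^m]$, and $e_p=0$ for the finitely many omitted scales. By the choice of $r$, $|n_k-p_k|\le g(k)$.

Put $\eta_p=\one_{\{p+e_p\}}-u_m(\cdot-p)$, and $\sigma_J=\sum_{p\in J}\eta_p$ for intervals $J\subset(2^{m-1},2^m]$. The sum
$$\sum_{p,p'\in J,\ p\ne p'}\ \sum_n\eta_p(n)\eta_{p'}(n+h)$$
has mean zero, vanishes for $|h|>2^m$, and changes by $O(\ell_m)$ when one $e_p$ changes. By McDiarmid's inequality and Borel--Cantelli, almost surely its modulus is at most $2^{0.6m}$ for all $J$, $h$ and all large $m$. We fix such a choice of the $e_p$. Expanding the square gives
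\begin{equation}\label{rand}
\|\sigma_J(T)\phi\|_{\ell^2}^2\ll\frac{2^m}m\|\phi\|_{\ell^2}^2+2^{0.6m}\sum_{|a-a'|\le2^m}|\phi(a)\phi(a')|.
\end{equation}

We return to both cases. An integer is $y$-smooth if it has no prime factor above $y$. Put $V(y)=\prod_{p\le y}(1-1/p)$ and
$$B_m=\{sp\le2^m: s\text{ is $y_m$-smooth},\ p>2^{m/2}\},$$
$$D_m=\frac{2^m}{V(y_m)\,m\log2},\qquad \kappa_m=\frac{\one_{B_m}}{D_m}.$$
We have $D_m\le2^m$ and $D_{m+1}\ge\frac43D_m$. Hence, for $\lambda>0$,
\begin{equation}\label{geom}
\sum_{D_m<\lambda}D_m\ll\lambda,\qquad\sum_{D_m\ge\lambda}D_m^{-1}\ll\lambda^{-1}.
\end{equation}
Since $y_m\ll\log m$,
\begin{equation}\label{rankin}
\sum_{s\ y_m\text{-smooth}}s^{-1/4}\le7^{y_m}=m^{O(1)} .
\end{equation}
Thus cofactors $s>2^{\sqrt m}$ are negligible, and the prime number theorem gives $\#(B_m\cap[1,N])\sim N2^{-m}D_m$ for $2^{m-1}\le N\le2^m$. With $\Lambda$ the von Mangoldt function, let
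$$\Lambda_y(n)=V(y)\sum_{s\mid n,\ s\ y\text{-smooth}}\Lambda(n/s).$$
For the same reasons,
\begin{equation}\label{kap}
\kappa_m\le2\cdot2^{-m}\Lambda_{y_m},\qquad\sum_{n\le2^m}|\kappa_m(n)-2^{-m}\Lambda_{y_m}(n)|\to0 .
\end{equation}
In Case II we also have
\begin{equation}\label{AB}
\#(\cA_g\cap[1,2^m]\setminus B_m)\le2^{0.8m},\qquad\#(B_m\setminus\cA_g)=o(D_m).
\end{equation}
The first bound follows from \eqref{rankin}. For the second, $g(n)\ge g(2^m)-1$ on $B_m$, so an element $sp\in B_m\setminus\cA_g$ has $y_m\mid s$, and $y_m\to\infty$.

The $m$th \emph{block} of $(n_k)$ consists of the terms with $p_k\in(2^{m-1},2^m]$ in Case I, and with $n_k\in(2^{m-1},2^m]$ in Case II. It has $(\frac12+o(1))D_m$ terms.

\section{Functions on $\Z$}\label{onZ}

Let $Z=\prod_p\Z/p\Z$ with its uniform probability $\mathbb P$. We regard $\Z$ as a subset of $Z$, and functions with squarefree period as functions on $Z$. Put
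$$G_{y,w}(n)=\prod_{y<p\le w}\frac{\one_{p\nmid n}}{1-1/p}.$$
This function has mean one. Its Fourier coefficient at a reduced fraction $a/q$, with $q$ dividing $\prod_{y<p\le w}p$, is $(-1)^{\omega(q)}/\varphi(q)$. Our first lemma is a variant of the $L^2$ theory in \cite{Bo} and \cite{W}.

\begin{lemma}\label{L2}
Fix $\alpha\in[1/2,1]$ and let $\delta_m=2^{-m}(\Lambda_{y_m}-G_{y_m,v_m})\one_{[1,\alpha2^m]}$. On $\Z$, and on every dynamical system,
$$\Big\|\sup_{m\ge m_0}|\delta_m(T)f|\Big\|_2^2\ll\|f\|_2^2/v_{m_0}.$$
\end{lemma}

\begin{proof}
Choose $w\in(m^{0.9}/2,m^{0.9}]$ of the form $2^bv_m$, and let $W=\prod_{p\le w}p$. Write $e(x)=e^{2\pi ix}$ and let $2^{m/3}\le N\le2^m$. We recall the estimates of Siegel--Walfisz and Vinogradov (\cite{Da}, Chapters 25 and 26). For a suitable constant $C$, the sum $\sum_{n\le N}\Lambda(n)e(n\xi)$ equals
$$\frac{(-1)^{\omega(q)}}{\varphi(q)}\sum_{n\le N}e(n(\xi-a/q))+O(N/\log N)$$
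if $|\xi-a/q|\le(\log N)^C/N$ for a reduced fraction with squarefree $q\le(\log N)^C$. Otherwise it is $O(N/\log N)$. The corresponding sum for $G_{1,w}$ is the sum of these main terms over all $a/q$ with $q\mid W$, and all but the nearest fraction contribute $O(W^2)$. As $\varphi(q)\gg m^{0.8}$ for $q>w$,
$$\sup_\xi\Big|\sum_{n\le N}(\Lambda-G_{1,w})(n)e(n\xi)\Big|\ll Nm^{-0.8}.$$
Now $G_{y,w}(n)=V(y)\sum G_{1,w}(n/s)$, summed over $y$-smooth $s\mid n$. Apply the last bound for $s\le2^{m/2}$ and \eqref{rankin} for larger $s$. By the spectral theorem, replacing $\Lambda_{y_m}$ by $G_{y_m,w}$ changes $\delta_m(T)$ by an operator of norm $O(m^{-0.8})$. So does rounding $\alpha2^m$ down to a multiple of $W^2$. These errors are admissible, because $\sum_{m\ge m_0}m^{-1.6}\ll1/v_{m_0}$.

Consider the $m$ with $v_m=v$ and $y_m=y$. The difference $G_{y,w}-G_{y,v}$ is a sum of functions $\gamma=G_{y,2x}-G_{y,x}$, where $x=v,2v,\dots,w/2$. Such a $\gamma$ has period $Q=\prod_{p\le2x}p$, which divides $W$, and Fourier coefficients at most $1/x$. Therefore $|Q^{-2}\sum_{n\le Q^2}\gamma(n)e(n\xi)|\le3/x$ for all $\xi$, and $f_\gamma=Q^{-2}\sum_{n\le Q^2}\gamma(n)f\circ T^n$ has norm at most $3\|f\|_2/x$. The $\gamma$-weighted averages of $f$ with lengths divisible by $Q^2$ are the ergodic averages of $f_\gamma$ under $T^{Q^2}$. By the maximal ergodic theorem and summation in $x$, the supremum over these $m$ has norm $O(\|f\|_2/v)$. Sum the squares over $v\ge v_{m_0}$.
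\end{proof}

Next we take a smooth Selberg sieve weight, as in Appendix D of \cite{GT}, but omit the primes up to $m^{20}$. Put $\beta=(\log m)/m$.

\begin{lemma}\label{sieve}
There is a function $\theta(n)=\sum_{d\mid n}\lambda_d\ge0$, where $d$ runs over squarefree numbers with all prime factors above $m^{20}$ and $\sum|\lambda_d|\le2^{m/10}$, such that $\theta=1$ on $B_m$, $\E\theta+\E\theta^2\ll\beta$, and
$$|\E\,\theta(z)\theta(z+h)-(\E\theta)^2|\ll m^{-4}\quad\text{for }0<|h|\le2^{m+1}.$$
\end{lemma}

\begin{proof}
Let $R=2^{m/20}$ and $\Pi=\prod_{m^{20}<p\le R}p$. Fix a smooth $\chi$ supported in $[-1,1]$ with $|\chi|\le\chi(0)=1$, and put
$$\theta(n)=\Big(\sum_{d\mid(n,\Pi)}(-1)^{\omega(d)}\chi\Big(\frac{\log d}{\log R}\Big)\Big)^2.$$
Only the mean values need proof. The inner sum is the integral of $\prod_{p\mid(n,\Pi)}(1-p^{it/\log R})$ against a fixed Schwartz function of $t$. For $b=2,4$ the $b$th absolute moment of this product is at most
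$$\prod_{p\mid\Pi}\Big(1-\frac1p+\frac1p\min\Big(2,\frac{|t|\log p}{\log R}\Big)^b\Big)\ll\beta(1+|t|)^{O(1)}.$$
Minkowski's inequality now bounds $\E\theta$ and $\E\theta^2$. The covariance is
$$\sum_{(d,e)>1}\lambda_d\lambda_e\Big(\frac{\one_{(d,e)\mid h}}{[d,e]}-\frac1{de}\Big).$$
Since $|\lambda_d|\le3^{\omega(d)}$, singling out a common prime factor bounds it by
\[
\Big(\sum_{p\mid(h,\Pi)}\frac9p+\sum_{p\mid\Pi}\frac9{p^2}\Big)\prod_{p\le R}\Big(1+\frac{15}p\Big)\ll m^{-19}m^{15}.\qedhere
\]
\end{proof}

The third lemma gives equidistribution on intervals far shorter than the period.

\begin{lemma}\label{circuit}
There is an absolute constant $C_0$ with the following property. Let $P$ be large, and let $E\subset\prod_{p\le P}\Z/p\Z$ be a union of $s\ge1$ product sets. If $I$ is an interval with $\log|I|\ge(\log sP)^{C_0}$, then the density of $E$ in $I$ is $\mathbb P(E)+O(1/P)$.
\end{lemma}

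\begin{proof}
We use two results on distributions on $\{0,1\}^n$. Braverman \cite{Br}, extending Bazzi \cite{Ba}, proved that the acceptance probability of a depth three Boolean circuit of size $S$ under any $k$-wise independent distribution is within $\epsilon$ of that under the uniform one, provided $k\ge(\log(S/\epsilon))^C$. Alon, Goldreich and Mansour \cite{AGM} proved that if every nonempty parity of at most $k$ bits has bias at most $\delta$, then the distribution is within $n^k\delta$ of a $k$-wise independent one in total variation.

Given $z$, choose a point uniformly in $[z_p/p,(z_p+1)/p)$, independently for each $p\le P$, and keep its first $\lceil3\log P/\log2\rceil$ binary digits. There are at most $P^2$ digits in all. Whatever $z$ is, multiplying the truncated points by $p$ and rounding down recovers every $z_p$, except with probability $O(1/P)$. Membership of the recovered point in a product set is a conjunction of $O(P^4)$ clauses. So membership in $E$ is computed by a depth three circuit of size $O(sP^4)$.

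For $z$ of law $\mathbb P$ the digits are uniform. For $z$ uniform in $I$, any $k$ digits depend on a residue modulo a number at most $P^k$, so their parities have bias $O(P^k/|I|)$. Apply the two quoted results with $\epsilon=1/P$ and $k=(\log sP)^{O(1)}$.
\end{proof}

\section{Part 1 of the proof of Lemma \ref{Lw}}\label{part1}

In this section and the next, $\phi\ge0$ is finitely supported on $\Z$ and $\|\phi\|=\|\phi\|_{\ell^1}$. A set is \emph{negligible} if it has $O(\|\phi\|)$ elements.

\begin{lemma}\label{band}
There is a constant $C$ such that, if $H$ is large and the nonzero values of $\phi$ lie in $(H,2^H]$, then
$$\#\{x:\sup_m\kappa_m(T)\phi(x)>C\}\le C\|\phi\|.$$
\end{lemma}

\begin{proof}
Let $c=1/(5C_0)$. Splitting $\phi$ into two functions, we may assume that its nonzero values lie in $(2^{m_0},2^{m_1}]$, where $m_0\le m_1\le\exp(m_0^c)$ are large integers.

Put $\phi^m=\phi\one_{\phi\le D_m}$. By \eqref{geom}, the union of the sets $a-B_m$ with $\phi(a)>D_m$ is negligible. Outside it $\kappa_m(T)\phi=\kappa_m(T)\phi^m$, and this vanishes for $m\le m_0$.

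Only finitely many $m$ matter. For half of the translates of the dyadic grid, $[x,x+2^m]$ lies in one dyadic interval of length $2^{m+1}$. Averaging over translates, it suffices to count the $x$ for which $\kappa_m(T)\phi^m(x)>C$ at a scale $m$ with this property.

Let $\Omega$ be the union of the maximal dyadic intervals on which $\phi$ has mean greater than one. It is negligible. Let $\cD_m$ be the partition of $\Z$ into those maximal intervals which have length at least $2^{m+1}$, and the remaining dyadic intervals of length $2^{m+1}$. These partitions become coarser as $m$ grows, and $\phi$ has mean at most $2$ on each cell. For $x\in I\in\cD_m$ and $z\in Z$ put
$$[\nu;\phi]_m(x,z)=\frac1{|I|}\sum_{a\in I}\phi(a)\nu(a-z).$$
Give $\Z\times Z$ the product of counting measure and $\mathbb P$. Let $\cF_m$ be the $\sigma$-algebra generated by $\cD_m$ and the coordinates $z_p$ with $p>y_m$. The $\cF_m$ decrease, and
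\begin{equation}\label{cond}
[G_{y_m,w};\phi]_m=\E\big(\phi(x)G_{1,w}(x-z)\mid\cF_m\big).
\end{equation}
So Doob's inequalities apply on $\Z\times Z$. We need estimates on the diagonal $z=x$.

\medskip\noindent\emph{Step 1. Removing the large primes.}
This is an $\ell^2$ argument of the kind used in \cite{UZ} and \cite{L1}. Let $w_j=2^{2^j}$, and define $j=j(m)$ by $w_j<m\le w_{j+1}$. Put $G=G_{y_m,w_{j-1}}$. As $m^{1/4}\le w_{j-1}\le m^{1/2}$, the maximum $\Gamma$ of $G$ satisfies $\Gamma/\beta\asymp2^m/D_m$. On $B_m$ we have $G\theta=\Gamma$. Hence
$$2^m\kappa_m\ll G\theta/\beta=G\,\E\theta/\beta+\nu,\qquad\nu=G(\theta-\E\theta)/\beta,$$
and $\E\theta/\beta\ll1$.

As a function of $x$, the product $\nu(a-x)\nu(a'-x)$ is a combination of indicators of residue classes, with coefficients of total modulus at most $2^{m/2}$. Its mean over an interval $I$ of length $2^{m+1}$ is therefore within $O(2^{-m/2})$ of its mean over $Z$. The factors $G$ and $\theta$ involve different primes. By Lemma \ref{sieve}, for $a,a'\in I$ the mean is $O(2^m/D_m)$ if $a=a'$, and $O(m^{-2})$ otherwise. Thus
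$$\sum_m\sum_{x\notin\Omega}|[\nu;\phi^m]_m(x,x)|^2\ll\sum_m\Big(\sum_a\frac{\phi^m(a)^2}{D_m}+\frac{\|\phi\|}{m^2}\Big)\ll\|\phi\|$$
by \eqref{geom}. It remains to treat $[G;\phi^m]_m(x,x)$.

\medskip\noindent\emph{Step 2. Making the upper limit for the primes independent of $m$.}
Let $\phi_i$ be the restriction of $\phi$ to $\{2^{w_i}<\phi\le2^{w_{i+1}}\}$. Then $\phi^m\le\sum_{i\le j}\phi_i$. We have $G_{y,w}\ll G_{y,w_{i-1}}$ for $w_{i-1}\le w\le w_{i+2}$. Telescoping therefore gives
\begin{equation}\label{tele}
[G;\phi^m]_m\le CF_m+\sum_{l:\ w_{l+1}<m}U_{l,m},
\end{equation}
where
$$F_m=\sum_i[G_{y_m,w_{i-1}};\phi_i]_m,\qquad U_{l,m}=\Big[G_{y_m,w_l}-G_{y_m,w_{l-1}};\sum_{i\le l-3}\phi_i\Big]_m.$$
Define $U_l$ like $U_{l,m}$, but with $y_m$ replaced by $1$ and with the partition $\cD_{w_{l+1}}$. Then $U_{l,m}=\E(U_l\mid\cF_m)$.

We estimate $\|U_l\|_2$. Let $b=w_{l-2}$, so that $w_{l-1}=b^2$ and $\sum_{i\le l-3}\phi_i\le2^b$. The autocorrelation of $G_{1,w_l}-G_{1,w_{l-1}}$ is
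$$R(h)=\prod_{p\le w_{l-1}}\rho_p(h)\Big(\prod_{w_{l-1}<p\le w_l}\rho_p(h)-1\Big),$$
where $\rho_p(h)=p/(p-1)$ if $p\mid h$, and $\rho_p(h)=1-(p-1)^{-2}$ otherwise. Always $R(h)\le C2^l$. If $h$ has fewer than $b$ prime factors in $(w_{l-1},w_l]$, then $R(h)\le C2^l/b$. The other $h$ form a periodic set of density at most $C^b/b!$. Its period is at most $4^{w_l}$, which is less than the length of any cell of $\cD_{w_{l+1}}$. Expanding the square on each cell, we obtain
$$\|U_l\|_2^2\ll2^l\Big(\frac1b+\frac{2^bC^b}{b!}\Big)\|\phi\|\ll\frac{2^l}{w_{l-2}}\|\phi\|.$$
For $x$ in one such cell, $\sup_{m>w_{l+1}}|U_{l,m}(x,z)|^2$ is a fixed function of $z$ with period shorter than the cell. Its sum along the diagonal is thus at most twice its integral. By Doob's $L^2$ inequality and Minkowski's inequality, the supremum in $m$ of the modulus of the last sum in \eqref{tele} has $\ell^2$ norm $O(\|\phi\|^{1/2})$ on the diagonal. It exceeds one only on a negligible set.

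\medskip\noindent\emph{Step 3. The main term.}
By \eqref{cond}, $F_m=\E(\Phi\mid\cF_m)$ for a function $\Phi\ge0$ of integral $\|\phi\|$. Hence
\begin{equation}\label{doob}
\sum_x\mathbb P\{z:\sup_mF_m(x,z)>1\}\le\|\phi\|.
\end{equation}
Only primes $p\le m_1$ occur in $F_m$. The cells of $\cD_{2m_1}$ are longer than the period, so \eqref{doob} handles $\sup_{m\ge2m_1}F_m(x,x)$ as in Step 2.

From now on $m_0\le m<2m_1$. Let $L=C\log m_1$, with $C$ so large that $2m_1\le e^L$ and all the functions $G_{y,w}$ in $F_m$ are at most $L$. Fix $I\in\cD_{m_0}$, and write $F_m(z)$ for $F_m(x,z)$, $x\in I$. We have $F_m\le1$ for every $m$ unless $I$ lies in a dyadic interval where $\phi$ has mean above $1/L$. The cells of the latter kind have total length at most $L\|\phi\|$. Let $I$ be one of them.

Each $F_m$ is a convex combination of functions of the form $\lambda\one_S$, with $0\le\lambda\le2L$ and $S$ a product set. Let $\widetilde F_m$ be the average of $\lceil L^4\rceil$ independent samples from this combination. For each $z$, Hoeffding's inequality bounds the probability that $\max_m|F_m(z)-\widetilde F_m(z)|>1$ by $2e^Le^{-L^2/2}$. So we can fix the samples in such a way that these $z$ have density at most $1/L$ in $I$ and measure at most $1/L$ in $Z$.

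The set $E=\{\max_m\widetilde F_m>2\}$ is a union of at most $e^L2^{\lceil L^4\rceil}$ intersections of sampled sets, and these intersections are product sets. Since $L^4\ll m_0^{4c}$ and $|I|\ge2^{m_0}$, Lemma \ref{circuit} applies with $P=m_1$. It gives
$$\#\{x\in I:\max_mF_m(x)>3\}\le|I|\big(\mathbb P\{\max_mF_m>1\}+O(1/L)\big).$$
Summing over these $I$ and using \eqref{doob}, we get $O(\|\phi\|)$.
\end{proof}

\section{Part 2 of the proof of Lemma \ref{Lw}}\label{part2}

Now the values of $\phi$ are unrestricted. Let $M\phi(x)$ be the supremum of the means of $\phi$ over intervals containing $x$. The set $\{M\phi>1\}$ is negligible. We first show that, for some $C$,
\begin{equation}\label{goal}
\{x:\sup_m\kappa_m(T)u_m(T)\phi(x)>C\}\quad\text{is negligible}.
\end{equation}

Discard the $x$ for which some $(x,x+2^{m+1}]$ contains an $a$ with $\phi(a)>2^m$. They form a negligible set. Fix a large $i$ and consider the $m$ with $i(m)=i$. For these we may replace $\phi$ by $\phi\one_{\phi\le t_{i+1}}$, and $\ell=\ell_m$ is constant. Cut $\Z$ into intervals of length $\ell$. On each, let $\psi$ equal $1/\ell$ times the sum of the truncated $\phi$ over this interval and the next. Then
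$$u_m(T)(\phi\one_{\phi\le t_{i+1}})\le\psi\le2t_{i+1},\qquad\|\psi\|\le2\|\phi\|.$$
Put $\tau=t_{i-r-1}$, $\psi'=\psi\one_{\psi\le\tau}$ and $\psi''=\psi-\psi'$.

The nonzero values of $\psi''$ lie in $(t_{i-r-1},t_{i+2}]$, a union of $r+3$ ranges of the form $(H,2^H]$. By Lemma \ref{band}, $\sup_m\kappa_m(T)\psi''$ is bounded by a constant outside a set of size $O(\|\psi''\|)$. Values of $\phi$ up to $\tau/4$ contribute at most $\tau/2$ to $\psi$, so
$$\|\psi''\|\le4\|\phi\one_{\tau/4<\phi\le t_{i+1}}\|.$$
The sum of the right side over $i$ is $O(\|\phi\|)$.

For $\psi'$ we use \eqref{kap} and the notation of Lemma \ref{L2} with $\alpha=1$:
$$\kappa_m(T)\psi'(x)\le\frac2{2^m}\sum_{n\le2^m}G_{y_m,v_m}(n)\psi'(x+n)+2|\delta_m(T)\psi'(x)|.$$
The function $G_{y_m,v_m}$ has period $\ell$ and mean one, and $\psi'$ is constant on our intervals of length $\ell$. So the first term is $O(M\phi(x))$. By Lemma \ref{L2} and \eqref{v}, the supremum of the second over $i(m)=i$ has squared $\ell^2$ norm $O(\|\phi\|\,t_{i-r-1}/t_{i-r})$. This is summable in $i$, and \eqref{goal} follows.

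Let $S_m$ be the counting measure of the $m$th block of $(n_k)$. Apart from finitely many terms, $A^*(\phi,\cdot)$ is at most a constant times $\sup_mD_m^{-1}S_m(T)\phi$.

In Case II, \eqref{AB} bounds $S_m/D_m$ by $\kappa_m$ plus measures with summable masses. So \eqref{goal} suffices.

In Case I, \eqref{geom} lets us replace $\phi$ by $\phi^m=\phi\one_{\phi\le D_m}$ outside a negligible set. If $M\phi(x)\le1$, every $a\in x+\operatorname{supp}S_m$ satisfies $\sum_{|a'-a|\le2^m}\phi(a')\le2^{m+3}$, so we may also restrict $\phi^m$ to the points $a$ with this property. We have $S_m\le D_m\kappa_m*u_m+\sigma_J$ with $J=(2^{m-1},2^m]$. By \eqref{rand} and \eqref{geom},
$$\sum_m\frac{\|\sigma_J(T)\phi^m\|_{\ell^2}^2}{D_m^2}\ll\sum_m\Big(\sum_a\frac{\phi^m(a)^2}{D_m}+\frac{2^{1.6m}}{D_m^2}\|\phi\|\Big)\ll\|\phi\|.$$

In both cases, \eqref{goal} and homogeneity now give the weak $(1,1)$ inequality on $\Z$. Calder\'on's transference principle \cite{Ca} carries it to every system, which proves Lemma \ref{Lw}.\qed

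\section{The proof of Lemma \ref{Lb}}\label{bounded}

We may assume $0\le f\le1$. Fix $\alpha\in[1/2,1]$. For the $m$ with $i(m)=i$ the function $u_m(T)f$ is the same. By Lemma \ref{L2}, the supremum of $|\delta_m(T)u_m(T)f|$ over these $m$ has squared norm $O(1/t_{i-r})$. Hence $\delta_m(T)u_m(T)f\to0$ almost everywhere. Since $u_m*G_{y_m,v_m}=1$, Birkhoff's theorem and \eqref{kap} give
$$(\kappa_m\one_{[1,\alpha2^m]})(T)\,u_m(T)f\to\alpha\int f\,d\mu\quad\text{almost everywhere}.$$
Subtract the same statement for $\alpha=1/2$, and let $J=(2^{m-1},\alpha2^m]$. In Case I, \eqref{rand} shows $\|\widehat{\sigma_J}\|_\infty^2\ll2^{1.6m}$, so $D_m^{-1}\sigma_J(T)f\to0$ almost everywhere. In Case II we use \eqref{AB}. In either case, the sum of $f(T^{n_k}x)$ over the part of the $m$th block which comes from $J$ is
$$D_m\Big(\big(\alpha-\tfrac12\big)\int f\,d\mu+o(1)\Big).$$
For almost every $x$ this holds for all rational $\alpha$, and then uniformly in $\alpha$ by monotonicity. Summing over the blocks and dividing by the corresponding sum for $f=1$ proves the lemma.\qed

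\section{The proof of Lemma \ref{Ld}}\label{diverge}

We use three devices of Buczolich and Mauldin \cite{BM}, see also \cite{L2}: thickened sets of residues, rearrangement modulo a large prime, and multiplication of an earlier example by a periodic spike. Our induction involves a single function in place of their families of independent variables. This lets us control its size and its oscillation.

For squarefree $q$, let $\nu_q$ be the uniform distribution on the units modulo $q$ (the prime case), or the distribution of $n^2$ modulo $q$ (the square case). For $\phi$ of period $q$ put $\cT\phi(x)=\sum_a\nu_q(a)\phi(x+a)$. This does not depend on the choice of $q$, and $\cT(\phi\psi)=\cT\phi\,\cT\psi$ for coprime periods. If all prime factors of $q$ are at least $P\ge3$, the evaluation of Ramanujan and Gauss sums gives
\begin{equation}\label{gap}
\E|\cT\phi-\E\phi|^2\le P^{-1}\E|\phi|^2.
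\end{equation}
Write $\nabla f=\E|f(\cdot+1)-f|$.

Let $M\le J$ be positive integers. A \emph{witness} for $f$ at $x$ is a triple $(N,q,\phi)$ with the following properties. The number $q$ is squarefree and coprime to $M$, the function $\phi\ge0$ has period $q$, and
$$\phi\le f\text{ on }[x,x+N],\qquad\cT\phi(x)\ge1.$$
Moreover $N\ge e^{Jq}$ in the prime case, and $N\ge(Jq)^2$ in the square case.

A \emph{$(J,M,\epsilon)$-cover of size $L$} is a function $0\le f\le L$ with $\nabla f\le1/J$, whose period is squarefree, coprime to $M$ and at most $L$, and which has witnesses with $N\le L$ outside a set of density at most $\epsilon$. Put $L_t(J)=\exp_t(J)$ in the prime case and $L_t(J)=\exp(\log J\,(\log\log J)^t)$ in the square case.

\begin{lemma}\label{cover}
For all $\lambda,\epsilon>0$ there is a $t$ such that, for all large $J$ and all $M\le J$, there is a $(J,M,\epsilon)$-cover of size $L_t(J)$ and mean at most $\lambda$.
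\end{lemma}

\begin{proof}
For $\lambda=1$ take $f=1$. We assume the statement for some $\lambda\le1$ and all $\epsilon$, and deduce it for $\lambda-\lambda^3/100$. Iteration then proves the lemma. Below, $o(1)$ refers to $J\to\infty$.

Take a $(10J,M,\epsilon/3)$-cover $f_1$ and add a constant so that $\E f_1=\lambda$. It has size $L=L_t(10J)+1$. Choose a prime $\ell\in[L^4,2L^4]$. Let $\tilde f$ have period $\ell$ and agree with $f_1$ on $[0,\ell)$. Then
$$\E\tilde f=\lambda+O(L^{-2}),\qquad\nabla\tilde f\le1/(10J)+O(L^{-2}).$$

In the prime case let $Q=\prod_{\ell<p\le P}p$, let $\gamma=\varphi(Q)/Q$, and let $S$ be the set of units modulo $Q$. In the square case let $Q$ be the product of the first $b$ primes above $(\log\ell)^2$ which do not divide $\ell M$, let $\gamma=2^{-b}$, and let $S$ be the set of squares of units. Take $P$, or $b$, minimal with $u=\gamma\ell\le\lambda/10$. Then $u\ge\lambda/20$, and $\nu_Q=1/(\gamma Q)$ on $S$. Put
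$$h=\gamma Q\,\one_{[1,\ell]+Q\Z},\qquad Y(x)=\#\{1\le n\le\ell:n-x\in S\},\qquad B=\{Y\ge1\}.$$
We have $\E h=u$, $\nabla h\le2/\ell$ and $\cT h\ge Y\ge\one_B$. The set $B$ is a union of intervals of length $\ell$, so $\nabla\one_B\le2/\ell$. We claim that
\begin{equation}\label{B}
u-2u^2\le\E\one_B\le u.
\end{equation}
In the prime case $\E Y=u$ and $\E\binom Y2\le u^2$, since the primes exceed $\ell$. In the square case $\sum_{p\mid Q}1/p=o(1)$, so $u-o(1)\le\E Y\le u$. If $p\nmid n$, at most $(p-1)/4$ residues $x$ make both $x$ and $x+n$ nonzero squares modulo $p$. Hence
$$\E\binom Y2\le\ell\gamma^2\sum_{n\le\ell}2^{\omega((n,Q))}\le u^2\prod_{p\mid Q}\Big(1+\frac1p\Big)=u^2+o(1).$$
Now \eqref{B} follows from $Y-\binom Y2\le\one_B\le Y$.

Let $f_0=(1-\one_B)\tilde f$. Applying \eqref{gap} to its two factors, we find that
\begin{equation}\label{back}
\cT f_0\ge\lambda/2\quad\text{outside a set of density }o(1).
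\end{equation}
So a long average at a point of $B$ already receives $\lambda/2$ from $f_0$, although $f_0$ vanishes on $B$. This is the source of the gain. Take a $(J',M\ell Q,\epsilon/3)$-cover $f_2$ with $J'=10J\ell Q$ and $\E f_2\le\lambda$, and put
$$f=f_0+(1-\lambda/2)\,hf_2.$$
The periods of $\tilde f$, $h$ and $f_2$ are pairwise coprime. Thus, for large $J$,
$$\E f\le(1-u+2u^2)\lambda+(1-\lambda/2)u\lambda+o(1)\le\lambda-\lambda^3/100$$
and
$$\nabla f\le2L/\ell+\nabla\tilde f+2/\ell+1/J'\le1/J.$$

We next find witnesses. For $x\notin B$, apart from a set of density $O(L/\ell)$, the interval $[x,x+L]$ misses both $B$ and $\ell\Z$. There $f$ is a translate of $f_1$ and inherits its witnesses. If $x\in B$ satisfies \eqref{back} and $(N,q,\phi)$ is a witness for $f_2$ at $x$, then
$$\big(N,\ \ell Qq,\ f_0+(1-\lambda/2)h\phi\big)$$
is a witness for $f$. The remaining points have density at most $2\epsilon/3+o(1)$.

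Finally, $f$ has size $2L\ell Q\,L_t(J')$. In the prime case $\log\log Q\ll\lambda^{-1}\ell\log\ell$. In the square case $b\ll\log\ell$ and the primes used are $O((\log\ell)^2)$, so $\log Q\ll\log\ell\,\log\log\ell$. In both cases the size is at most $L_{t'}(J)$, with $t'$ independent of $J$ and $M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Ld}]
Take $t$ from Lemma \ref{cover} with $\lambda=\epsilon/2$. For a cover $f$ put $f^*(x)=\max_{|n|\le\sqrt J}f(x+n)$. Then $\E f^*\le\epsilon/2+2/\sqrt J\le\epsilon$ for large $J$. We show that $A^*(f^*,x)>c$ whenever $f$ has a witness $(N,q,\phi)$ at $x$ with $N\le L_t(J)$.

For Theorem \ref{T3} take $M=1$ and $J$ large. The hypothesis with exponent $t+1$ gives $|n_k-k^2|\le\sqrt J$ for $k\le L_t(J)$. With $K=q$ we have $K^2\le N$, and
$$A(f^*,x,K)\ge\frac1q\sum_{k\le q}\phi(x+k^2)=\cT\phi(x)\ge1.$$

Suppose now that \eqref{L} fails. Choose a large $n_*$ with $g(n_*)<\log_{t+3}n_*$. Let $J=\lfloor\log_{t+1}n_*\rfloor$ and $M=\prod_{p\le g(n_*)}p$. Then $M\le J$, $g(n_*)\le\sqrt J$ and $N\le n_*$. Since $q\le\log N$, the Siegel--Walfisz theorem applies modulo $q$.

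For Theorem \ref{T1} let $K$ be the number of primes up to $N$. Each reduced class modulo $q$ contains at least $2K/(3\varphi(q))$ of them. Also $f^*(x+n_k)\ge\phi(x+p_k)$ for $k\le K$. Hence $A(f^*,x,K)\ge2/3$.

For Theorem \ref{T2} let $K=\#(\cA_g\cap[1,N])$. The upper bounds in Section \ref{defs} do not use \eqref{L}, and they give $K\ll N/(V(g(N))\log N)$. The set $\cA_g$ contains all $sp\in(N/2,N]$ for which $s\le N^{1/4}$ is $(g(N)-1)$-smooth. These $s$ are coprime to $q$ by the choice of $M$, and \eqref{rankin} gives $\sum1/s\gg1/V(g(N))$. So each reduced class modulo $q$ contains $\gg K/\varphi(q)$ elements of $\cA_g\cap[1,N]$. Therefore $A(f^*,x,K)\gg\cT\phi(x)\ge1$, with a constant independent of $\epsilon$.
\end{proof}

\end{document}
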